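\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\Ch}{\check{C}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\begin{document}
\title{Regularity of logarithmic de Rham complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $D$ be a reduced divisor whose logarithmic stratification is locally finite. We prove that the logarithmic de Rham complex of every integrable logarithmic connection along $D$ defines a regular holonomic complex of $\D$-modules. Neither freeness, tameness nor homogeneity is assumed, and the rank is arbitrary. This solves a problem raised by Bath and Saito. It follows that logarithmic de Rham cohomology is the same with formal and with convergent coefficients, and also with algebraic and with analytic coefficients if the connection is regular at infinity. In rank one we show moreover that the complex is built from local systems on the strata whose monodromy groups are finite modulo scalars. The same results hold for the K\"ahler de Rham complex of a possibly non-reduced subspace satisfying the analogous finiteness condition.
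\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $X$ be a complex manifold of dimension $n$, and $D\subset X$ a reduced divisor. We write $\Om_X^j(\log D)$ and $\Theta_D$ for the sheaves of logarithmic forms and logarithmic vector fields of K.~Saito \cite{SaK}. Let $\E$ be a locally free $\OO_X$-module of finite rank with an integrable connection $\nabla:\E\to\Om_X^1(\log D)\otimes\E$. Put
$$\Cc^{\bullet}:=\bigl(\Om_X^{\bullet}(\log D)\otimes_{\OO_X}\E,\nabla\bigr),\qquad\K:=\Cc^{\bullet}\otimes_{\OO_X}\D_X.\leqno(1)$$
Thus $\K={\rm DR}_X^{-1}\Cc^{\bullet}$ is the complex of right $\D_X$-modules induced by $\Cc^{\bullet}$, see \cite{Sa1}. The twisted logarithmic complexes of \cite{BS} are the case of rank one.

Let $X^{(k)}$ be the set of points at which the values of the logarithmic vector fields span a space of dimension $k$. The logarithmic stratification is {\it locally finite} if
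$$\dim X^{(k)}\le k\quad\hbox{for all }k.\leqno(2)$$
Such a divisor is also called holonomic, and the connected components of the $X^{(k)}$ are its {\it strata}. Condition (2) holds for divisors with isolated singularities, for Koszul free divisors, and for everywhere positively weighted homogeneous divisors \cite[Lemma 1.6]{BS}. It implies easily that $\K$ is holonomic.

The meromorphic de Rham complex corresponds to a {\it regular} holonomic module by the theorems of Grothendieck \cite{Gr} and Deligne \cite{De}. When the logarithmic comparison theorem fails, $\K$ has further composition factors supported on the singular locus, and those theorems say nothing about them. Regularity was proved for locally quasi-homogeneous free divisors by Castro-Jim\'enez and Ucha \cite[Thm.\,5.2.1]{CU} in the untwisted case. Bath and Saito proved it in rank one for divisors which are everywhere defined by homogeneous polynomials, and in a related case with weighted homogeneous isolated transversal singularities \cite[Prop.\,1.7b, Rem.\,1.7c]{BS}. They pointed out that the problem remains even for the top cohomology module of a tame divisor satisfying (2), see \cite[Rem.\,1.7b]{BS}. Induction on strata gives regularity outside a point, but it does not control a composition factor supported on a curve through that point. Our main result removes all the additional hypotheses.

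\hd{Theorem 1.} {\it If $(2)$ holds, then the cohomology modules of $\K$ are regular holonomic for every $(\E,\nabla)$.}
\medskip

This resembles the regularity of modules which are equivariant under an algebraic group with finitely many orbits, see \cite[\S11.6]{HTT}. For a Lie algebra of vector fields, however, finiteness of the number of orbits is not enough. The vector fields $\xi_1=x^2\dd_x+y\dd_y$ and $\xi_2=y^2\dd_y$ span a Lie algebra with four orbits on $\C^2$. Both annihilate $e^{-1/x}\delta(y)$, so the holonomic module $\D/\D(\xi_1,\xi_2)$ is irregular. (A similar phenomenon for Hamiltonian vector fields appears in \cite{ES}.) The proof has to use that $\Theta_D$ consists of {\it all} the infinitesimal symmetries of $D$.

\hd{Corollary 1.} {\it Assume $(2)$, and let $f$ be a defining function of $D$. For any $\alpha\in\C$, the quotient of $\D_X$ by the left ideal generated by the operators $\xi-\alpha\,\xi(f)/f$ $(\xi\in\Theta_D)$ is regular holonomic. In particular, so is $\D_X/\D_X\Theta_D$.}

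\hd{Corollary 2.} {\it Assume $(2)$. For any $p\in X$, the morphism $\Cc_p^{\bullet}\to\Cc_p^{\bullet}\otimes_{\OO_{X,p}}\widehat{\OO}_{X,p}$ is a quasi-isomorphism.}
\medskip

The complex $\Cc^{\bullet}$ is a successive extension of the complexes ${\bf R}(i_S)_*i_S^!\Cc^{\bullet}$, where $i_S:S\hookrightarrow X$ runs over the strata. For $S\subset D$, the complex $i_S^!\Cc^{\bullet}$ is the obstruction to the logarithmic comparison theorem along $S$. Its monodromy is strongly restricted. Let $L$ be the local system of horizontal sections of $\E$ on $X\setminus D$.

\hd{Theorem 2.} {\it Assume $(2)$, and that $\E$ has rank one. For any stratum $S$ and any $j$, the monodromy group of the local system $\Hc^ji_S^!\Cc^{\bullet}$ is finite modulo scalars. It is finite if $L$ has finite monodromy.}
\medskip

In the algebraic case regularity includes a condition at infinity. We prove it without any assumption on the behavior of $D$ in a compactification. This gives the logarithmic form of the Grothendieck--Deligne comparison theorem.

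\hd{Theorem 3.} {\it Assume that $X$, $D$ and $(\E,\nabla)$ are algebraic, that $(2)$ holds, and that the restriction of $\E$ to $X\setminus D$ is a regular algebraic connection. Then the algebraic complex $\K$ is regular holonomic. Consequently there are isomorphisms of finite-dimensional vector spaces}
$${\mathbb H}^j\bigl(X,\Om_X^{\bullet}(\log D)\otimes\E\bigr)\cong{\mathbb H}^j\bigl(X^{\rm an},\Om_{X^{\rm an}}^{\bullet}(\log D)\otimes\E^{\rm an}\bigr).\leqno(3)$$

\hd{Corollary 3.} {\it In Theorem~$3$, assume further that $L$ has rank one and finite monodromy. Then every composition factor of every $\Hc^j\K$ is a direct summand of the $\D_X$-module underlying a polarizable Hodge module.}
\medskip

The method also applies in higher codimension. Let $Z\subset X$ be a closed subspace, not necessarily reduced, with ideal $\I$. Define the $X^{(k)}$ using the sheaf $\Theta_Z$ of vector fields preserving $\I$, and let $\Om_Z^{\bullet}=\Om_X^{\bullet}/(\I,\ddd\I)$ be the K\"ahler de Rham complex.

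\hd{Theorem 4.} {\it Assume $(2)$ for $Z$, and put $\Cc^{\bullet}=\Om_Z^{\bullet}$. Then the conclusions of Theorem~$1$ and Corollary~$2$ hold, and the $\Hc^ji_S^!\Cc^{\bullet}$ have finite monodromy. If $X$ and $Z$ are algebraic, then the algebraic complex $\K$ is regular holonomic, and ${\mathbb H}^j(Z,\Om_Z^{\bullet})\cong{\mathbb H}^j(Z^{\rm an},\Om_{Z^{\rm an}}^{\bullet})$.}
\medskip

This covers, for example, every quasi-projective variety on which an algebraic group acts with finitely many orbits.

We make no claim when (2) fails. The results also do not decide when $\K$ is concentrated in one degree, which is a separate question of \cite[Rem.\,1.7d]{BS}.

The proof of Theorem 1 tests regularity on a disk whose general point lies in a stratum. Along the punctured disk the germs of $D$ are all isomorphic. We show that after a single finite ramification they can be identified formally by a coordinate change whose coefficients are {\it meromorphic} at the puncture. The use of jets of the contact group for this purpose is in the spirit of Hauser and M\"uller \cite{HM}. The coordinate change may diverge, and the orders of its poles may be unbounded. This is harmless, since the inverse image of $\K$ is a local cohomology complex. By Cartan's formula the coordinate change modifies the connection on this complex only by a homotopy. What remains is the regularity of one connection in one variable, which we deduce from Deligne's theorem on an auxiliary surface.

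Section 1 contains the preliminaries. In Section 2 we prove the analytic statements, and in Section 3 the algebraic ones.

\sect{1. Preliminaries}
In this section we collect what is needed about strata, regularity and local cohomology, and prove two lemmas on contact equivalence.

\hd{1.1. Notation and strata.} We treat the two situations of the introduction together. In the logarithmic case put $Z=D$ and $\Om^j=\Om_X^j(\log D)$. In the K\"ahler case put $\Om^j=\Om_Z^j$ and $(\E,\nabla)=(\OO_X,\ddd)$. In both cases $\I$ is the ideal of $Z$, and $\Cc^j=\Om^j\otimes\E$. The coherent sheaves $\Om^j$ are given by
$$f^{-1}{\rm Ker}\bigl(\ddd f\wedge:\Om_X^j\to\Om_X^{j+1}/f\Om_X^{j+1}\bigr)\quad\hbox{or}\quad\Om_X^j/(\I\Om_X^j+\ddd\I\wedge\Om_X^{j-1}),\leqno(1.1.1)$$
where $f$ is any local generator of $\I$ in the first case. For $\xi\in\Theta_Z$ the contraction $\iota_{\xi}$ acts on $\Om^{\bullet}$, and Cartan's formula reads
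$$[\nabla,\iota_{\xi}]:=\nabla\iota_{\xi}+\iota_{\xi}\nabla=L_{\xi}\otimes1+1\otimes\nabla_{\xi},\leqno(1.1.2)$$
with $L_{\xi}$ the Lie derivative.

The flow of $\xi\in\Theta_Z$ preserves $\I$, and lifts to $(\E,\nabla)$ by means of the holomorphic operator $\nabla_{\xi}$. Using $k$ such flows successively, we get near any $p\in X^{(k)}$ a {\it product chart}
$$(X,Z,\E,\nabla)\cong(X',Z',\E',\nabla')\times\Delta^k,\leqno(1.1.3)$$
where $\Delta$ is a disk; compare \cite{SaK}, \cite[Rem.\,1.6a]{BS}. In this chart $X^{(k)}=X'^{(0)}\times\Delta^k$. So (2) implies that each stratum is a manifold along which the germs of $(X,Z)$ are all isomorphic. By the relative Poincar\'e lemma, ${\rm pr}^{-1}\Cc'^{\bullet}\to\Cc^{\bullet}$ is a quasi-isomorphism in a product chart.

\hd{1.2. Holonomicity.} Filter $\K$ by the subcomplexes with terms $\Cc^j\otimes F_{i+j}\D_X$, where $F$ is the order filtration. The differential of the graded complex is $\sum_i\ddd x_i\wedge\otimes\,\sigma(\dd_{x_i})$, with $\sigma$ the symbol. For $\xi\in\Theta_Z$, its anticommutator with $\iota_{\xi}$ is multiplication by $\sigma(\xi)$. The characteristic varieties of the $\Hc^j\K$ therefore lie in the common zero locus of the $\sigma(\xi)$. Over $X^{(k)}$ this locus has fibers of dimension $n-k$. Hence $\K$ is holonomic under (2), as in \cite[Prop.\,1.7a]{BS}.

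If $N$ is a left $\D_X$-module which is flat over $\OO_X$, then
$$\K\otimes^{\bf L}_{\D_X}N=\Cc^{\bullet}\otimes_{\OO_X}N,\leqno(1.2.1)$$
since $(\Cc^j\otimes_{\OO_X}\D_X)\otimes^{\bf L}_{\D_X}N=\Cc^j\otimes^{\bf L}_{\OO_X}N$. The flatness is needed because $\Om^j$ is not locally free in general.

\hd{1.3. Regularity.} Let $F=\C\{t\}[t^{-1}]$. By an {\it $F$-connection} we mean a finite-dimensional $F$-vector space with an action of $\dd_t$ satisfying the Leibniz rule. Regular $F$-connections are stable under subquotients and extensions. Regularity can be checked after a ramification $t\mapsto t^m$, and every finite extension of $F$ is obtained by such a ramification.

We use the following standard facts.
\par\smallskip\noindent
(a) A meromorphic integrable connection is regular if it has logarithmic poles at the general points of its polar divisor. It is regular if and only if its pull-back to every disk not contained in this divisor is regular. A regular meromorphic connection on $(\C^2,0)$ with poles along $\{tv=0\}$ has a meromorphic basis with connection matrix $C_1\ddd t/t+C_2\ddd v/v$, where $C_1,C_2$ are constant. See \cite[II, \S\S4--5]{De}.
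\par\smallskip\noindent
(b) Holonomic complexes, and also regular holonomic complexes, are stable under cones, duality, inverse images, projective direct images, and localization along hypersurfaces. See \cite{Ka}, \cite{KK}, \cite{Bj}.
\par\smallskip\noindent
(c) For a regular holonomic complex, the stalk of the de Rham complex at $p$ does not change if $\OO_{X,p}$ is replaced by $\widehat{\OO}_{X,p}$. Moreover the de Rham functor transforms algebraic local cohomology at $p$ into cohomology with support in $p$. See \cite{KK}, \cite{Bj}.
\smallskip

The next criterion is well known, see \cite[Thm.\,6.1.6]{HTT} for the algebraic case. We recall the argument in the analytic case.

\hd{Lemma 1.3.} {\it A holonomic complex $M$ on $X$ is regular if, for every holomorphic map $\gamma:\Delta\to X$, the $F$-connections $F\otimes_{\C\{t\}}(\Hc^j\gamma^!M)_0$ are regular.}

\medskip\noindent{\it Proof.} The assertion is local, and we use induction on the dimension $d$ of the support. The case $d=0$ is clear. Let $Y$ be the union of the $d$-dimensional components of the support. Choose a function $h$ which vanishes identically on no component of $Y$, and such that outside $\{h=0\}$ the space $Y$ is smooth and the $\Hc^jM$ are direct images of connections on $Y$. Let $\pi:\widetilde Y\to Y$ be a resolution which is an isomorphism over $\{h\ne0\}$ and for which $H=\{h\circ\pi=0\}$ has normal crossings. Then $M[h^{-1}]$ is the direct image of $(\pi^!M)(*H)$. The cohomology modules of the latter are meromorphic connections. They are flat over $\OO_{\widetilde Y}$, so their formation commutes with pull-back to disks. They are regular by the hypothesis and (a), and hence $M[h^{-1}]$ is regular. The cone of $M\to M[h^{-1}]$ then satisfies the hypothesis, and its support has smaller dimension. Lemma 1.3 follows.

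\hd{1.4. Local cohomology.} Let $R$ be a Noetherian $\C$-algebra, and $\mm$ the ideal generated by a finite sequence $y=(y_i)$. Put $\Ch(y)=\bigotimes_i(R\to R[y_i^{-1}])$. Let $C^{\bullet}$ be a bounded complex of $R$-modules whose differentials are differential operators. These extend to localizations, so we can define
$$H^j_{\mm}(C^{\bullet}):=H^j\bigl(C^{\bullet}\otimes_R\Ch(y)\bigr).$$
There is a spectral sequence
$$E_1^{a,b}=H^b_{\mm}(C^a)\Rightarrow H^{a+b}_{\mm}(C^{\bullet}).\leqno(1.4.1)$$
If $z$ is another system of generators of $\mm$, the projections $\Ch(y)\leftarrow\Ch(y,z)\to\Ch(z)$ induce isomorphisms on the $E_1$-terms. They commute with all differential operators on $C^{\bullet}$. So $H^j_{\mm}(C^{\bullet})$ is independent of the generators, together with the action of any endomorphism of $C^{\bullet}$ given by differential operators. It is also functorial in $(R,\mm,C^{\bullet})$.

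\hd{1.5. Contact equivalence.} Let $y=(y_1,\dots,y_n)$, and put $J_k=\C[y]/(y)^{k+1}$. The algebraic group
$$K_k={\rm GL}_r(J_k)\rtimes{\rm Aut}(J_k)$$
acts on $J_k^r$. For $k\ge1$ the kernel of $K_{k+1}\to K_k$ is a vector group. Recall that two $r$-tuples generating the same ideal of a local ring differ by an invertible matrix. So tuples which define isomorphic germs have $k$-jets in the same $K_k$-orbit for every $k$.

Fix $g\in\C[[y]]^r$, and let $G_k\subset K_k$ be the stabilizer of its $k$-jet. The images of the $G_l$ in $K_k$ $(l\ge k)$ form a decreasing sequence of closed subgroups. Let $G'_k$ be its stationary value. The maps $G'_{k+1}\to G'_k$ are surjective, since both groups are images of $G_l$ for $l\gg0$. For $k\ge1$ their kernels are closed subgroups of vector groups, and hence are vector groups.

\hd{Lemma 1.5a.} {\it Let $f\in F[[y]]^r$. Assume that for every $k$ the $k$-jet of $f$ is an $F$-point of the $K_k$-orbit of the $k$-jet of $g$. Then there are a finite extension $F'$ of $F$, formal coordinates $z_1,\dots,z_n$ of $F'[[y]]$, and $U\in{\rm GL}_r(F'[[y]])$ such that $f=U\,g(z)$.}

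\medskip\noindent{\it Proof.} Let $P_k\subset K_k\otimes F$ be the closed subvariety of elements sending the jet of $g$ to that of $f$. Over an algebraic closure of $F$ it is a non-empty coset of $G_k$. The image of $P_l$ in $K_k\otimes F$ is a coset of the image of $G_l$. So for $l\gg0$ it is a fixed coset $P'_k$ of $G'_k$, which is defined over $F$. The maps $P'_{k+1}\to P'_k$ are surjective.

Choose a finite extension $F'$ over which $P'_1$ has a point. For $k\ge1$, the fiber of $P'_{k+1}\to P'_k$ over an $F'$-point is a torsor under a vector group. It has an $F'$-point by the additive form of Hilbert's Theorem 90. We thus obtain a compatible sequence of points over the same field $F'$. Its limit gives $z$ and $U$, and Lemma 1.5a follows.

\hd{Lemma 1.5b.} {\it Let $G$ be the group of automorphisms of $\C[[y]]$ preserving the ideal $(g)$. Let $H\subset G$ be the subgroup generated by the $\exp\xi$, where $\xi$ runs over the formal vector fields which vanish at $0$ and preserve $(g)$. Then $H$ has finite index in $G$.}

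\medskip\noindent{\it Proof.} If $\varphi\in G$ is tangent to the identity, then $\log\varphi=\sum_{i\ge1}(-1)^{i-1}(\varphi-1)^i/i$ is such a vector field. So $H$ contains the kernel of $G\to{\rm GL}_n(\C)$. The image of $G$ lies in the image $Q$ of $G'_1$ in ${\rm GL}_n(\C)$, which is an algebraic group. The maps ${\rm Lie}\,G'_{k+1}\to{\rm Lie}\,G'_k$ are surjective. Hence every element of ${\rm Lie}\,Q$ is the linear part of a formal vector field which vanishes at $0$ and preserves $(g)$. The image of $H$ therefore contains the identity component of $Q$. This proves Lemma 1.5b.

\sect{2. Proof of the main theorems}
In this section we prove Theorems 1 and 2, Corollaries 1 and 2, and the analytic part of Theorem 4. Condition (2) is assumed throughout.

\hd{2.1. Inverse image on a disk.} Let $\gamma:\Delta\to X$ be holomorphic, and put $p=\gamma(0)$. Take coordinates $x_1,\dots,x_n$ at $p$, and set $y_i=x_i-\gamma_i(t)$ on $X\times\Delta$. Put
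$$R=F[[y_1,\dots,y_n]],\qquad\mm=(y_1,\dots,y_n).$$
This is the completion of $\C\{t,y\}[t^{-1}]$ at the maximal ideal $(y)$. In particular $R$ is flat over $\OO_{X,p}$. We indicate the functor $\otimes_{\OO_{X,p}}R$ by a subscript $R$. Then $\Cc_R^{\bullet}$ is a complex with an $F$-linear differential, still denoted by $\nabla$. Differentiation in $t$ with $x$ fixed is the derivation
$$\delta=\dd_t-\sum_i\gamma_i'(t)\,\dd_{y_i}$$
of $R$. It is $\OO_{X,p}$-linear. So it acts on $\Cc_R^{\bullet}$ and on $\E_R$ through the factor $R$, and it commutes with $\nabla$.

\hd{Lemma 2.1.} {\it Up to a shift of degrees, the $F$-connections $F\otimes_{\C\{t\}}(\Hc^j\gamma^!\K)_0$ are the $H^j_{\mm}(\Cc_R^{\bullet})$ with $\dd_t$ acting by $\delta$. In particular, the latter are finite-dimensional over $F$.}

\medskip\noindent{\it Proof.} We identify left and right $\D_{\Delta}$-modules using $\ddd t$. Up to a shift, $\gamma^!\K$ is the derived tensor product over $\D_X$ of $\K$ with the transfer module. The latter is the $n$-th algebraic local cohomology of $\OO_{X\times\Delta}$ along the graph $\{y=0\}$. Up to a shift, its stalk is resolved by the complex $\Ch(y)$ formed over $\C\{t,y\}$. The terms of this complex are modules over $\D_{X\times\Delta}$ which are flat over $\OO_{X,p}$. By (1.2.1) the stalk of $\gamma^!\K$ is a shift of $\Cc_p^{\bullet}\otimes_{\OO_{X,p}}\Ch(y)$, with $\dd_t$ acting by $\delta$. Invert $t$. Completion at $(y)$ does not change the local cohomology of the terms, so the assertion follows from (1.4.1).

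\hd{2.2. Change of connection.} The dimension of the span of $\Theta_Z$ at $\gamma(t)$ is constant for small $t\ne0$. Shrinking $\Delta$, we may thus assume that $\gamma(\Delta\setminus\{0\})$ lies in one stratum. Let $f$ be a tuple of generators of $\I$ near $p$, consisting of a single function in the logarithmic case. Fix $t_0\ne0$, and put $g(y)=f(\gamma(t_0)+y)$. By 1.1, the $k$-jet of $f(\gamma(t)+y)$ lies in the $K_k$-orbit of the $k$-jet of $g$ for all $t\ne0$. This orbit is a locally closed algebraic subvariety, and the jet is holomorphic in $t\in\Delta$. Hence the jet is an $F$-point of the orbit.

Lemma 1.5a now applies. Replacing $\gamma(t)$ by $\gamma(t^m)$, which does not affect regularity, we get
$$R=F[[z_1,\dots,z_n]],\qquad f=U\,g(z)\quad\hbox{with}\quad U\in{\rm GL}_r(R).\leqno(2.2.1)$$
Let $\delta'$ be the derivation of $R$ which applies $\dd_t$ to the coefficients of a series in $z$. The difference
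$$\xi:=\delta'-\delta$$
is a continuous $F$-linear derivation. Since $\delta f=0$, we have $\xi f=\delta'f=\delta'(U)U^{-1}f$. By flatness it follows that $\xi\in(\Theta_Z)_R$. We can therefore define
$$\nabla':=\delta+\nabla_{\xi}:\E_R\to\E_R.$$
This operator satisfies the Leibniz rule with respect to $\delta'$. So it is $\C\{z\}$-linear, and it makes
$$E_0:=\E_R/\mm\E_R$$
an $F$-connection.

\hd{Proposition 2.2.} {\it Every composition factor of the $F$-connection $H^j_{\mm}(\Cc_R^{\bullet})$ is a composition factor of $E_0$.}

\medskip\noindent{\it Proof.} We compute local cohomology with $\Ch(z)$. The contraction $\iota_{\xi}$ is $R$-linear, so it extends to $\Cc_R^{\bullet}\otimes\Ch(z)$. Hence $\delta$ and
$$\Phi:=\delta+[\nabla,\iota_{\xi}]$$
are homotopic, and they define the same connection on $H^j_{\mm}(\Cc_R^{\bullet})$. The operator $\Phi$ preserves each $\Cc_R^a$, and so acts on the spectral sequence (1.4.1).

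The module $(\Om_X^1)_R$ is the module of continuous differentials of $R$ over $F$. By flatness, $\Om_R^a$ is given by the formula (1.1.1) for $R$ over $F$. This formula involves only the ideal $\I R$, and not the coordinates. Let $\Om_g^a$ be the $\C\{z\}$-module given by (1.1.1) for the ideal $(g)$. Since $\I R$ is generated by $g(z)$ and $R$ is also flat over $\C\{z\}$, we get
$$\Om_R^a=\Om_g^a\otimes_{\C\{z\}}R,\qquad\Cc_R^a=\Om_g^a\otimes_{\C\{z\}}\E_R.\leqno(2.2.2)$$

A continuous derivation of $R$ preserving $F$ acts on relative forms by the Lie derivative. The action of $\delta$ on $\Om_R^a$ is $L_{\delta}$, since $\delta$ annihilates $\OO_{X,p}$. So (1.1.2) gives $\Phi=L_{\delta'}\otimes1+1\otimes\nabla'$. Now $L_{\delta'}$ annihilates $\Om_g^a$. Thus $\Phi=1\otimes\nabla'$ in the description (2.2.2), and
$$E_1^{a,b}=H^b_{(z)}(\Om_g^a)\otimes_{\C\{z\}}\E_R\quad\hbox{with}\quad\Phi=1\otimes\nabla'.$$
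The first factor is a union of $\C\{z\}$-modules of finite length, and $\E_R$ is flat over $\C\{z\}$. So $E_1^{a,b}$ is a union of $F$-connections, each of which is a successive extension of copies of $E_0$. The $F$-connection $H^j_{\mm}(\Cc_R^{\bullet})$ is finite-dimensional, and has a finite filtration whose graded pieces are subquotients of the $E_1^{a,b}$. Proposition 2.2 follows.

\hd{2.3. Regularity of $E_0$.} In the K\"ahler case $E_0$ is the trivial connection. Consider the logarithmic case. In a frame of $\E$ at $p$, write the connection matrix as $f^{-1}\sum_iA_i\,\ddd x_i$ with $A_i$ holomorphic. By (2.2.1) each $x_i$ is a series $x_i(t,z)\in F[[z]]$ with constant term $\gamma_i(t)$, and $\xi(x_i)=\delta'x_i=\dd_tx_i(t,z)$. So $\nabla'=\delta'+M$ with
$$M(t,z)=f(x)^{-1}\sum_iA_i(x)\,\dd_tx_i(t,z).\leqno(2.3.1)$$
The entries of $M$ lie in $R$, because $\xi$ is logarithmic. The connection on $E_0$ is $\dd_t+M(t,0)$.

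\hd{Proposition 2.3.} {\it The $F$-connection $E_0$ is regular.}

\medskip\noindent{\it Proof.} Choose $c\in\C^n$ such that $g(cs)\in\C\{s\}$ is not zero, and let $b$ be its order. Let $\psi(t,s)\in F[s]^n$ be the truncation of $x(t,cs)$ modulo $s^{b+1}$. Put
$$M_{\psi}=f(\psi)^{-1}\sum_iA_i(\psi)\,\dd_t\psi_i.$$
Here a holomorphic function is evaluated at $\psi$ through its Taylor expansion at $\gamma(t)$, which gives an element of $F[[s]]$. After the substitution $z=cs$, the denominator of (2.3.1) has order exactly $b$ in $s$, and the numerator is divisible by $s^b$. The truncation changes both only modulo $s^{b+1}$. Hence $f(\psi)$ has order $b$, the entries of $M_{\psi}$ lie in $F[[s]]$, and
$$M_{\psi}\equiv M(t,0)\pmod s.\leqno(2.3.2)$$

The polynomial $\psi$ has only finitely many coefficients. So for $N\gg0$ the formula $\Psi(t,v)=\psi(t,t^Nv)$ defines a holomorphic germ $\Psi:(\C^2,0)\to(X,p)$. We have $f\circ\Psi=v^bh(t,v)$ with $h(t,0)\ne0$ in $\C\{t\}$. Increasing $N$ by more than the order of $h(t,0)$, we may assume that $f\circ\Psi$ is a monomial in $t,v$ times a unit.

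The meromorphic connection $\E[f^{-1}]$ is regular by 1.3\,(a). So is its pull-back by $\Psi$, localized along $\{tv=0\}$. This pull-back thus has a meromorphic basis with connection matrix
$$C_1\frac{\ddd t}{t}+C_2\frac{\ddd v}{v}=(C_1-NC_2)\frac{\ddd t}{t}+C_2\frac{\ddd s}{s}\qquad(s=t^Nv),$$
where $C_1,C_2$ are constant. Extend scalars to $F((v))=F((s))$, and consider the covariant derivative with respect to $t$ with $s$ fixed. It commutes with $s$.

Let $\Lambda'$ be the $F[[s]]$-lattice spanned by the above basis, and $\Lambda$ the one spanned by the frame of $\E$. In these two bases the covariant derivative is $\dd_t+(C_1-NC_2)/t$ and $\dd_t+M_{\psi}$ respectively. So it preserves both lattices, and $\Lambda/s\Lambda\cong E_0$ by (2.3.2). For $k\gg0$ we have
$$s^k\Lambda'\subset s\Lambda\subset\Lambda\subset s^{-k}\Lambda'.$$
Thus $E_0$ is a subquotient of $s^{-k}\Lambda'/s^k\Lambda'$. The latter is a direct sum of copies of the regular connection $\dd_t+(C_1-NC_2)/t$. This proves Proposition 2.3.

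\hd{2.4. Proof of Theorem 1 and Corollaries 1 and 2.} The complex $\K$ is holonomic by 1.2. By Lemma 2.1 and Propositions 2.2 and 2.3, it satisfies the hypothesis of Lemma 1.3. Theorem 1 follows.

For Corollary 1, take $\E=\OO_X$ and $\nabla=\ddd+(\alpha+1)\,\ddd f/f$, and put $\omega=\ddd x_1\wedge\dots\wedge\ddd x_n$. We have $\Om^n=\OO_X\,\omega/f$ and $\Om^{n-1}=\{\iota_{\xi}\omega/f\mid\xi\in\Theta_D\}$. The differential of $\K$ sends $\iota_{\xi}\omega/f\otimes1$ to
$$\omega/f\otimes\bigl(\xi+{\rm div}\,\xi+\alpha\,\xi(f)/f\bigr).$$
The formal adjoint of the operator in parentheses is $-(\xi-\alpha\,\xi(f)/f)$. So the module in Corollary 1 is the left module corresponding to $\Hc^n\K$.

Corollary 2 follows from 1.3\,(c) together with (1.2.1) for $N=\OO_{X,p}$ and $N=\widehat{\OO}_{X,p}$. The proofs of Theorem 1 and Corollary 2 cover the K\"ahler case as well.

\hd{2.5. Proof of Theorem 2.} Let $p\in S$, and denote completion at $p$ by a hat. Put $W=H^j_{\mm}(\widehat{\Cc}^{\bullet})$, where $\mm$ is now the maximal ideal of $\widehat{\OO}=\C[[x]]$. By Theorem 1 and 1.3\,(c), $W$ is the hypercohomology of $\Cc^{\bullet}$ with support in $p$. This is the stalk at $p$ of $\Hc^{j-2\dim S}i_S^!\Cc^{\bullet}$.

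Let $\Gamma$ be the group of automorphisms of $(\widehat{\OO},\widehat{\I},\widehat{\E},\nabla)$. It acts on $W$ by 1.4. In a product chart (1.1.3) we have $\Cc^{\bullet}\cong{\rm pr}^{-1}\Cc'^{\bullet}$, so parallel transport along $S$ is induced by the translations of $\Delta^k$. Cover a loop in $S$ by finitely many product charts, and compose the translations. This shows that the monodromy along the loop is induced by an element of $\Gamma$.

Let $\xi$ be a formal vector field which vanishes at $p$ and preserves $\widehat{\I}$. The operators $\xi$, $\nabla_{\xi}$ and $[\nabla,\iota_{\xi}]$ preserve the $\mm$-adic filtrations, so they can be exponentiated. We get a one-parameter subgroup
$$\varphi_{\tau}=(\exp\tau\xi,\ \exp\tau\nabla_{\xi})\in\Gamma,$$
which acts on $\widehat{\Cc}^{\bullet}$ by $\exp\tau[\nabla,\iota_{\xi}]$. We claim that it acts trivially on $W$.

Let $B$ be the Noetherian ring of functions of $\tau$ which are holomorphic near the closed unit disk. The $\varphi_{\tau}$ form a $B$-linear automorphism $\varphi$ of the complex $\widehat{\Cc}^{\bullet}\otimes_{\C[[x]]}B[[x]]$. By flatness, the $j$-th local cohomology of this complex along $(x)$ is $W\otimes_{\C}B$. The action of $\varphi$ on it is a matrix with entries in $B$, which specializes to the action of $\varphi_{\tau}$ on $W$ for $|\tau|\le1$. On the complex we have
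$$\varphi^{-1}\dd_{\tau}\varphi=\dd_{\tau}+[\nabla,\iota_{\xi}],$$
and the last term is homotopic to zero. So the matrix commutes with $\dd_{\tau}$, and is constant. It is the identity at $\tau=0$, which proves the claim.

Let $\Gamma_0\subset\Gamma$ be the inverse image of the subgroup $H$ of Lemma 1.5b. It has finite index. Each element of $\Gamma_0$ is a product of elements of the form $\varphi_1$ and of a horizontal $\widehat{\OO}$-linear automorphism of $\widehat{\E}$. In rank one the latter is a constant $c\in\C^*$. By the claim, the element acts on $W$ by $c$. This proves the first assertion of Theorem 2.

Assume that $L^{\otimes m}$ is trivial. Then $\E^{\otimes m}$ has a global horizontal meromorphic section $e$ which does not vanish on $X\setminus D$. This section is fixed by the translations in the product charts and by the $\varphi_{\tau}$. So for an element of $\Gamma_0$ which fixes $e$, the constant $c$ satisfies $c^m=1$. The stabilizer of $e$ in $\Gamma$ therefore acts on $W$ through a finite group, and this group contains the monodromy. The argument applies to the K\"ahler case with $m=1$. This completes the proof of Theorem 2 and of the analytic part of Theorem 4.

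\sect{3. Algebraic case}
In this section all the data are algebraic. The $X^{(k)}$ are then locally closed algebraic subsets, so there are only finitely many strata.

\hd{3.1. Proof of Theorems 3 and 4.} The argument of 1.2 shows that $\K$ is holonomic. By the curve criterion \cite[Thm.\,6.1.6]{HTT}, it is regular if $\gamma^!\K$ is regular for every locally closed embedding $\gamma:C\to X$ of a smooth connected curve. Take a point of the smooth completion of $C$, with local coordinate $t$. This embeds $\C(C)$ in $F$. We have to show that the generic fibers of the $\Hc^j\gamma^!\K$ become regular $F$-connections.

Let $\overline X$ be a smooth compactification of $X$. The map $\gamma$ extends to $t=0$, with value $p\in\overline X$. Take algebraic local coordinates $x_i$ on $\overline X$ at $p$, and define $y$, $R$ and $\delta$ as in 2.1. Let $\OO$ be the local ring of $X$ at the generic point of $\gamma(C)$. The ring $R$ is the completed local ring of $X\otimes_{\C}F$ at the $F$-point $\gamma$, and is flat over $\OO$. The proof of Lemma 2.1 identifies the $F$-connections in question with the $H^j_{\mm}(\Cc^{\bullet}\otimes_{\OO}R)$.

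Choose generators $f$ of $\I$ and a frame of $\E$ over $\OO$. Every element of $\OO$ has the form $a/h$ with $a,h\in\OO_{\overline X,p}$ and $h\circ\gamma\not\equiv0$. Such an $h$ is a unit in $R$, and does not vanish at $\gamma(t)$ for small $t\ne0$. So we may multiply $f$ by $h$. In this way we can assume that $f$ is holomorphic at $p$. In the logarithmic case we can assume also that $f$ vanishes on $\overline X\setminus X$ and wherever the frame is not a basis of $\E$, and that the connection matrix is $f^{-1}\sum_iA_i\,\ddd x_i$ with $A_i$ holomorphic at $p$. This matrix defines a regular meromorphic connection near $p$, since the restriction of $\E$ to $X\setminus D$ is a regular algebraic connection.

The arguments of 2.2 use the stratification only at the points $\gamma(t)$ with $t\ne0$, and these lie in one stratum of $X$. They use logarithmic forms and vector fields only over $R$. The proof of Proposition 2.3 uses in addition only the above form of the connection matrix and its regularity. So Propositions 2.2 and 2.3 hold without change, and $\K$ is regular.

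For a regular holonomic algebraic complex, the direct image to a point is computed by the analytic de Rham complex \cite[Thm.\,7.1.1]{HTT}. By (1.2.1) with $N=\OO_X$, the algebraic and the analytic de Rham complexes of $\K$ are $\Cc^{\bullet}$ and its analytification. This gives (3), and the corresponding isomorphisms for $\Om_Z^{\bullet}$. Theorems 3 and 4 are proved.

\hd{3.2. Proof of Corollary 3.} The complex $\K$ is a successive extension of the direct images of the complexes $i_S^!\K$. By Theorems 2 and 3, the cohomology modules of $i_S^!\K$ are regular connections on $S$ with finite monodromy. Each of their simple factors is thus a direct summand of $\pi_*\OO_{\widetilde S}$ for a finite \'etale cover $\pi:\widetilde S\to S$. Hence every composition factor of $\Hc^j\K$ is a composition factor of a cohomological direct image of $\OO_{\widetilde S}$ under $i_S\circ\pi$, for some $S$ and $\pi$. This direct image underlies a mixed Hodge module \cite{Sa2}. The graded pieces of its weight filtration are polarizable Hodge modules, and their underlying $\D_X$-modules are semisimple. Corollary 3 follows.

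\end{document}
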